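\documentclass[10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\lev}{\mathsf{EqL}}
\newcommand{\il}{\mathsf{IL}}
\newcommand{\per}{\mathsf{per}}
\newcommand{\goto}{\mathsf{goto}}
\newcommand{\hi}[1]{\langle #1\rangle}
\newcommand{\mixed}{\textsf{Dpda-Doca-Eq}}
\newcommand{\eval}{\textsc{Eval}}

\begin{document}

\title{Equivalence Between a Deterministic Pushdown Automaton\\
and a Deterministic One-Counter Automaton is P-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

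\begin{abstract}
\noindent
We show that one can decide in polynomial time whether an arbitrary deterministic pushdown automaton and a deterministic one-counter automaton accept the same language. Both may have $\varepsilon$-moves. The problem, shown decidable by Oyamaguchi, Inagaki and Honda in 1981, is thus P-complete. We also show that inequivalent automata of these two kinds differ on a word of singly exponential length, and that exponential length is sometimes necessary.
\end{abstract}

\section{Introduction}

Deterministic pushdown automata (dpda) have a decidable equivalence problem, by a theorem of S\'enizergues~\cite{Sen01}, but its complexity is poorly understood. Stirling~\cite{Sti02} gave a primitive recursive algorithm, and Jan\v{c}ar~\cite{Jan14} made explicit a bound that is a tower of exponentials. From below, the problem is only known to be $\mathsf P$-hard.

Efficient algorithms exist when \emph{both} automata come from a suitable subclass. Simple dpda can be compared in polynomial time~\cite{HJM96}. For deterministic one-counter automata (doca), Valiant and Paterson~\cite{VP75} obtained a superpolynomial time bound, and B\"ohm, G\"oller and Jan\v{c}ar~\cite{BGJ13} proved $\mathsf{NL}$-completeness.

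Between these results and the general problem lie the \emph{mixed} problems, in which one automaton is an unrestricted dpda. If the other is a finite automaton, a product construction gives polynomial time. The next case is a doca. Here the product has two unbounded stores, and inclusion is undecidable already for two doca~\cite{Val73}. Oyamaguchi, Inagaki and Honda~\cite{OIH81} proved that equivalence is nevertheless decidable. We know of no published polynomial, or even singly exponential, time bound.

The algorithm of~\cite{BGJ13} searches for a distinguishing word of polynomial length, and in the mixed problem there may be none. A dpda with $n$ stack symbols can need about $2^n$ steps to remove one symbol. Meanwhile the doca may reach zero exponentially often. Moreover, one stack symbol can occur together with exponentially many counter values that are small enough for this to happen.

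\medskip\noindent
{\bf Our contribution and overview.}
We prove that the mixed problem for dpda and doca is $\mathsf P$-complete, and that its shortest distinguishing words have at most singly exponential length. We do not settle the complexity of the problem for two unrestricted dpda.

Our algorithm explores \emph{calls}. A call consists of a control state and a top stack symbol of the dpda, together with a configuration of the doca. The automata are equivalent if all reachable calls pass certain local tests. There are infinitely many reachable calls, and we divide those with large counter values into two kinds.

In a \emph{falling} call, the doca can come close to a zero test with an observable effect before the stack symbol is removed. Our main lemma says that equivalent automata have only polynomially many reachable falling calls. The reason is that the stack symbol must know where the effect occurs, or else pass this information on through one of its few exit states. So the algorithm can list the falling calls, and reject when it finds too many. The remaining \emph{free} calls depend on the counter value only through translations and residues, and a sample of polynomial size represents all of them.

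Section~\ref{s:def} states the results. Sections~\ref{s:facts}--\ref{s:integer} concern the doca alone and describe the equivalence of configurations with large counter values. Section~\ref{s:calls} introduces calls. The main lemma is proved in Section~\ref{s:falling}, free calls are treated in Section~\ref{s:free}, and Section~\ref{s:alg} gives the algorithm. The Appendix relates our setting to classical language equivalence.

\medskip\noindent
{\bf Related work.}
We build on~\cite{BGJ13}, from which we import the three statements collected in Fact~\ref{f:bgj}. Special-mode configurations, independence levels, and the use of one counter to follow two configurations along a family of parallel lines also come from that paper. Replacing a word that removes a stack symbol by a fixed word with the same effect is a classical device in equivalence algorithms~\cite{KH66,Val73}. We also use Chrobak's description of unary regular languages~\cite{Chr86,To09}. Comparisons of pushdown processes with finite-state processes are studied in~\cite{KM10}. The polynomial bound for real-time doca has been extended to deterministic weighted automata in~\cite{MPSS24}; there, both machines have a single counter.

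\section{Definitions and results}\label{s:def}

We write $\N=\{0,1,2,\dots\}$, and $\omega$ stands for infinity. In a deterministic transition system over an alphabet $\Sigma$, we write $C\cdot w$ for the state reached from $C$ by the word $w$. If it exists, $C$ \emph{enables} $w$. We put $C\sim_i C'$ if $C$ and $C'$ enable the same words of length at most $i$, and $C\sim C'$ if this holds for all $i$. The two states may belong to different systems. The \emph{eqlevel} $\lev(C,C')$ is $\omega$ if $C\sim C'$, and otherwise the largest $i$ with $C\sim_i C'$. A \emph{witness} for $(C,C')$ is a word enabled by exactly one of them. Note that $C\sim C'$ implies $C\cdot w\sim C'\cdot w$ whenever $C$ enables $w$.

\medskip
A \emph{dpda} $\A$ has finitely many control states and stack symbols. A \emph{head} is a pair $H=rX$ of a control state and a stack symbol. The rules have the form $rX\xrightarrow{a}r'\xi$, where $a\in\Sigma\cup\{\varepsilon\}$ and $\xi$ is a stack word of length at most $2$. Such a rule takes a configuration $rX\eta$ to $r'\xi\eta$. Each head has either one $\varepsilon$-rule and no other rule, or no $\varepsilon$-rule and at most one rule per letter. We require that there is no infinite sequence of $\varepsilon$-moves.

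For a configuration $c$, we obtain $c\cdot w$ by reading $w$ and then making all possible $\varepsilon$-moves. A configuration with empty stack is written $r$ and has no moves. For every stack word $\eta$ we have:
\begin{itemize}
\item if $H\cdot w=r\xi$ with $\xi\neq\varepsilon$, then $(H\eta)\cdot w=r\xi\eta$;
\item if $H\cdot w=r$, then $(H\eta)\cdot ww'=(r\eta)\cdot w'$ for all $w'$.
\end{itemize}

For \emph{doca} we use the reset form of~\cite{BGJ13}. A doca $\B$ has \emph{stable} and \emph{reset} control states. For each stable state $p$ and letter $a$, it has at most one \emph{zero rule} and at most one \emph{positive rule}. A rule specifies a target state $q$ and an effect $j\in\{-1,0,1\}$, with $j\geq0$ in zero rules. Each reset state $s$ has a period $\per_s\geq 1$, at most the number of stable states, and a map $\goto_s$ from the residues modulo $\per_s$ to stable states.

A configuration is $p(m)$, with $p$ stable and $m\in\N$. It uses the zero rules if $m=0$ and the positive rules otherwise. A rule with target $q$ and effect $j$ leads to $q(m+j)$ if $q$ is stable. If $q$ is a reset state, the step is a \emph{reset} and leads to $q'(0)$, where $q'=\goto_q((m+j)\bmod\per_q)$.

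\medskip
We study the problem $\mixed$:
\begin{quote}
\emph{Instance}: A dpda $\A$ with a head $H_0$ from which the stack is never emptied, and a doca $\B$ with a configuration $p_0(0)$.

\emph{Question}: Is $H_0\sim p_0(0)$\,?
\end{quote}

\begin{theorem}\label{t:main}
There are a polynomial $f$ and a polynomial-time algorithm that accepts or rejects each instance $I$ of $\mixed$, such that:
\begin{enumerate}
\item if it accepts, then $H_0\sim p_0(0)$;
\item if it rejects, then $\lev(H_0,p_0(0))\leq 2^{f(|I|)}$.
\end{enumerate}
\end{theorem}

In particular, every negative instance has a witness of exponential length. No smaller order of growth is possible. Take one control state and the rules $U\xrightarrow{a}X_nV$, $X_i\xrightarrow{a}X_{i-1}X_{i-1}$ for $1\le i\le n$, and $X_0\xrightarrow{a}\varepsilon$. The eqlevel of $U$ and a doca that enables all of $a^*$ is $2^{n+1}$.

\begin{theorem}\label{t:complete}
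$\mixed$ is $\mathsf P$-complete.
\end{theorem}

\begin{proof}
Theorem~\ref{t:main} gives membership. Emptiness of context-free grammars with right-hand sides of length at most $2$ is $\mathsf P$-hard~\cite{JL76}. Given such a grammar, let $\A$ read names of productions and simulate a leftmost derivation above a bottom symbol, ignoring terminals. An inapplicable name leads to a sink that enables all names. An extra letter $\$$ is enabled exactly when a derivation has been completed. Let $\B$ enable all words without $\$$. The two are equivalent iff the grammar generates no word.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}

\emph{Convention.}
We fix an instance $I$ and let $k$ be the number of control states of $\B$. Following~\cite{BGJ13}, we say \emph{small}, \emph{few} or \emph{short} for quantities bounded by a polynomial in $|I|$, where the polynomial does not depend on the instance. A rational number is small if its numerator and denominator are. A quantity is \emph{exponential} if it is at most $2^s$ for a small $s$. Counter values are written in binary.

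\subsection{Live and deep configurations}\label{s:facts}

For a stable state $p$ and $m\in\Z$, the \emph{barred configuration} $\bar p(m)$ always uses the positive rules. A rule with stable target $q$ and effect $j$ leads to $\bar q(m+j)$. A reset leads to an ordinary configuration with counter $0$, by the same formula as in $\B$. These are the special-mode configurations of~\cite{BGJ13}. Put
\[
\il(p(m))=\lev(p(m),\bar p(m)),
\]
and call $p(m)$ \emph{live} if $\il(p(m))<\omega$. A \emph{positive path} of $\B$ uses only positive rules and no resets.

\begin{fact}[{\cite[Proposition 9(4), Theorem 14, Proposition 16]{BGJ13}}]\label{f:bgj}
\hfill
\begin{enumerate}
\item $\il(p(m))$ is the minimum of $z+\il(q(0))$ over all $q$ and all lengths $z$ of positive paths from $p(m)$ to $q(0)$, where $\min\emptyset=\omega$. In particular, $\il(p(m))\geq m$.
\item There is a polynomial $e$ such that, in every doca with $k$ control states, two inequivalent configurations that are each barred or have counter $0$ have eqlevel at most $e(k)$.
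\item If $p(m)$ is live, then $\il(p(m))=\rho m+\sigma+\il(q(0))$ for some $q$ and small rationals $\rho\geq0$ and $\sigma$. Here $\rho>0$ unless $m$ is small.
\end{enumerate}
\end{fact}

We may assume that $e$ is increasing and $e(x)\geq x$.

\begin{lemma}\label{l:short}
Let $c\in\N$, and let each of $C,C'$ be barred or have counter at most $c$. If $C\not\sim C'$, then $\lev(C,C')\leq e(k+2c)$.
\end{lemma}

\begin{proof}
For each of $C,C'$, add a chain of $c$ new stable states that reads $\#^c$, for a new letter $\#$, and ends in the control state of that configuration. For $q(n)$, the chain increments the counter $n$ times and is started with counter $0$. For $\bar q(n)$, it leaves the counter unchanged and is started in the barred configuration with counter $n$. The two starting configurations have eqlevel $c+\lev(C,C')$. Apply Fact~\ref{f:bgj}(2).
\end{proof}

For small $t$, breadth-first search decides $C\sim_t C'$ in polynomial time, even when the counters are large. Indeed, during the first $t$ steps each counter stays within $t$ of its initial value or of $0$. By Lemma~\ref{l:short}, we can therefore decide $\sim$ between configurations that are barred or have small counters.

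Given $p$ and a word $w$, follow the positive rules from $p$ along $w$ until a reset occurs, a rule is missing, or $w$ ends. Let $\pi(p,w)$ be the period of that reset, or $1$ if there is none. Then $\pi(p,w)\le k$, and
\begin{equation}\label{e:pi}
\text{the prefixes of $w$ enabled by $\bar p(m)$ depend only on $m\bmod\pi(p,w)$.}
\end{equation}

Put $E_0=e(k)$, $E_1=e(k+2E_0)$ and $E_2=e(k+2E_1)$. A configuration $p(m)$ is \emph{deep} if it is live and $m>E_1$. Barred configurations are not deep.

\begin{lemma}\label{l:deep}
There is a small $\lambda\geq1$ such that the following hold for all ordinary or barred $C,C'$.
\begin{enumerate}
\item If neither is deep and $C\not\sim C'$, then $\lev(C,C')\leq E_2$.
\item If $C=p(m)$ is deep and $C\sim C'$, then $C'$ is an ordinary configuration $q(n)$ and $\bar p(m)\sim\bar q(n)$. Moreover,
\begin{equation}\label{e:line}
\alpha m-\beta n=\gamma
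\end{equation}
for some coprime $\alpha,\beta\in\{1,\dots,\lambda\}$ and some integer $\gamma$ with $|\gamma|\leq\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
A configuration that is not deep has counter at most $E_1$ or is equivalent to a barred one. So Point~1 follows from Lemma~\ref{l:short}.

In Point~2, $\lev(C',\bar p(m))=\il(p(m))$ is finite and exceeds $E_1$. By Lemma~\ref{l:short} with $c=E_0$, we get $C'=q(n)$ with $n>E_0$. Hence
\[
\bar p(m)\sim_{E_0+1}p(m)\sim q(n)\sim_{E_0+1}\bar q(n),
\]
and Fact~\ref{f:bgj}(2) gives $\bar p(m)\sim\bar q(n)$. It follows that $\il(p(m))=\il(q(n))$. By Fact~\ref{f:bgj}(2,3), this equation reads $\rho m+\sigma=\rho'n+\sigma'$ with small rational coefficients. We may take $\rho,\rho'>0$, since for a small counter value we can use slope $1$ and adjust the constant. Clear denominators and divide by the greatest common divisor of the two slopes.
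\end{proof}

A \emph{line} is the set of solutions in $\N^2$ of an equation~(\ref{e:line}) with $\alpha,\beta,\gamma$ as in the lemma. There are few lines. We say that the pair $(p(m),q(n))$ lies on a line if $(m,n)$ does.

\subsection{Periodic sets}

A set $S\subseteq\N$ is \emph{periodic} if, from some small \emph{threshold} on, it agrees with a union of residue classes with small moduli. We represent it by the threshold, the classes, and its elements below the threshold. The least common multiple of the moduli may be exponential.

A \emph{counter graph} is a directed graph with few vertices and with edge weights in $\{-1,0,1\}$. An edge from $v$ to $v'$ of weight $j$ allows a step from $(v,m)$ to $(v',m+j)$ whenever $m>0$.

\begin{lemma}\label{l:graph}
Suppose that each vertex $v$ of a counter graph has a periodic target set $S_v$. For each $v$, the set of all $m$ such that $(v,m)$ reaches some $(v',m')$ with $m'\in S_{v'}$ is periodic and computable in polynomial time.
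\end{lemma}

\begin{proof}
Each $S_v$ is a union of few progressions $b+d\N$ with small $b,d\geq0$. Membership in a progression can be tested by decrementing along an added cycle of length $d$ and then an added path of length $b$. We may therefore assume that the targets are the pairs $(v,0)$ with $v$ in a set of final vertices.

Write $v\Rightarrow v'$ if $(v,1)$ reaches $(v',0)$. This is the least relation that holds in the following cases: there is an edge of weight $-1$; there is an edge of weight $0$ followed by one $\Rightarrow$-step; there is an edge of weight $1$ followed by two $\Rightarrow$-steps. It is computable in polynomial time.

Cutting a path at its first visits to the values $m-1,\dots,0$ shows that $(v,m)$ reaches $(v',0)$ iff $v\Rightarrow^m v'$. So the set in question is accepted by a small unary nondeterministic finite automaton. A unary automaton with $s$ states accepts a union of $O(s^2)$ progressions $b+d\N$ with $b=O(s^2)$ and $d\leq s$, and these can be computed in polynomial time~\cite{Chr86,To09}.
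\end{proof}

Apply the lemma to the graph of positive non-reset rules, with the live configurations $q(0)$ as targets. By Fact~\ref{f:bgj}(1), we obtain a small $t_0$ and a list of \emph{live classes} $(p,b,d)$ with small moduli $d$, having the following property. Call $(p,m)$, for $m\in\Z$, \emph{marked} if $m\equiv b\pmod d$ for some live class $(p,b,d)$. Then
\begin{equation}\label{e:marked}
\text{for $m\geq t_0$, the configuration $p(m)$ is live iff $(p,m)$ is marked.}
\end{equation}
Marks are \emph{inherited backwards}: if a positive rule with effect $j$ leads from $p$ to a stable $q$, and $(q,m+j)$ is marked, then so is $(p,m)$. To see this, add to $m$ a large common multiple of the moduli and use~(\ref{e:marked}) and Fact~\ref{f:bgj}(1).

\subsection{Equivalence along a line}

\begin{proposition}\label{p:line}
Fix stable states $p,q$ and a line. The set of all $m$ such that the line contains a point $(m,n)$ with $p(m)\not\sim q(n)$ is periodic and computable in polynomial time.
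\end{proposition}

\begin{proof}
Fix $\alpha,\beta$. The \emph{belt} is the set of points with $|\alpha m-\beta n|\leq\lambda$, that is, the union of the lines with these $\alpha,\beta$. Choose a small $t$ such that every belt point with $m\geq t$ has both coordinates greater than $t_0+E_2+4\lambda^2+2$.

We build a counter graph with vertices $(p,q,\gamma)$, where $|\gamma|\leq\lambda$. A pair $(p(m),q(n))$ in the belt, with $m\geq t$, is represented by the vertex $(p,q,\alpha m-\beta n)$ with counter $m-t$. Suppose that $p$ and $q$ have positive rules for the same letter, with stable targets $p',q'$ and effects $i,j$. We add an edge of weight $i$ from $(p,q,\gamma)$ to $(p',q',\gamma+\alpha i-\beta j)$, provided that this is a vertex. Edges preserve whether $(\alpha m-\gamma)/\beta$ is an integer.

A step of a represented pair, made by one letter on both sides, is a \emph{departure} if it contains a reset or leaves the belt. After a departure, either both counters are $0$ or the pair lies on no line. Indeed, if a point on a line has one coordinate $0$, the other is at most $\lambda$. If there was no reset, the new point satisfies $|\alpha m-\beta n|\leq3\lambda$. By Cramer's rule, such a point on a line of another slope has coordinates at most $4\lambda^2$.

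Declare a represented pair a \emph{target} in each of these cases:
\begin{enumerate}
\item[(a)] $m=t$ and the pair is inequivalent;
\item[(b)] the pair has a witness of length at most $E_2+2$;
\item[(c)] some departure leads to a pair with a deep component.
\end{enumerate}
Targets are inequivalent; in case~(c) this is Lemma~\ref{l:deep}(2). Hence so is every pair that reaches a target.

Conversely, start from an inequivalent represented pair and follow a shortest witness for as long as its steps are steps of the counter graph. We stop because $m=t$, or only one letter remains, or the next step is a departure to an inequivalent pair. In the last case, that pair has a deep component or, by Lemma~\ref{l:deep}(1), a witness of length at most $E_2+1$. So we always stop at a target.

Next we check that the targets at each vertex form a computable periodic set. Case~(a) concerns one pair with small counters. In case~(b), the counters exceed the length of the witness $w$, so both configurations can be replaced by barred ones. By~(\ref{e:pi}), only $m\bmod\pi(p,w)$ and $n\bmod\pi(q,w)$ then matter. For each choice of these two periods and residues, a breadth-first search that records the first reset on each side decides whether a suitable $w$ exists. In case~(c), the vertex determines which letters give departures. A component that is not reset is deep iff it is marked, by the choice of $t$. Finally, a residue condition on $n$ modulo $d$ is a residue condition on $m$ modulo $\beta d$.

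Lemma~\ref{l:graph} now handles the values $m\geq t$. The remaining pairs have small counters and are decided directly.
\end{proof}

\begin{corollary}\label{c:decide}
Equivalence of two ordinary or barred configurations of $\B$, with counters in binary, is decidable in polynomial time.
\end{corollary}

\begin{proof}
For ordinary configurations on a line, use Proposition~\ref{p:line}. In every other case, Lemma~\ref{l:deep} shows that they are inequivalent iff one is deep or there is a witness of length at most $E_2+1$.
\end{proof}

\subsection{Ignoring unobservable zero tests}\label{s:integer}

Fix a small $L\geq t_0+\lambda+E_1$ that is at least the threshold of every set in Proposition~\ref{p:line}. We replace $\B$ by a system $\T$ whose counter is allowed to become negative when zero tests cannot be observed. It has two kinds of states.
\begin{itemize}
\item The \emph{low} states are the configurations $p(m)$ with $m\leq L$. They move as in $\B$, except that a successor $q(L+1)$ is replaced by $q\hi{L+1}$.
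\item The \emph{high} states are the symbols $p\hi m$, with $m\in\Z$, such that $m>L$ or $(p,m)$ is unmarked. They use the positive rules. Resets act as in $\B$. A rule with stable target $q$ and effect $j$ leads to $q\hi{m+j}$, unless $m+j=L$ and $(q,L)$ is marked. In that case it leads to the low state $q(L)$, and we call the step a \emph{fall}.
\end{itemize}
This is well defined because marks are inherited backwards.

The \emph{value} of a low state is the state itself. The value of $p\hi m$ is $p(m)$ if $(p,m)$ is marked, and $\bar p(m)$ otherwise. By~(\ref{e:marked}), the value of a marked high state is deep, and the value of $p\hi m$ is equivalent to $p(m)$ whenever $m\geq t_0$.

A state $C$ and its value enable the same letters, and the value of $C\cdot a$ is equivalent to the $a$-successor of the value of $C$. By induction on the length of words, every state is equivalent to its value. We may thus compare $H_0$ with the state $p_0(0)$ of $\T$, and Corollary~\ref{c:decide} applies to states of $\T$.

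\begin{lemma}\label{l:robust}
Let each of $F(m),G(m)$ be either a fixed state of $\T$ or of the form $p\hi{m+\delta}$, with $p$ and $\delta\in\Z$ fixed. Consider the $m$ for which both are states of $\T$. If $F(m_0)\not\sim G(m_0)$, there is a small $d\geq1$ such that $F(m)\sim G(m)$ for only few $m\equiv m_0\pmod d$. The bounds do not depend on $F$, $G$ or $m_0$.
\end{lemma}

\begin{proof}
The claim is trivial if both are fixed, so let $F(m)=p\hi{m+\delta}$.

Suppose first that $G$ is fixed. If $F(m)$ is marked and equivalent to $G$, Lemma~\ref{l:deep}(2) shows that the value of $G$ is some $q(n)$ and that $(m+\delta,n)$ lies on a line. This happens for few $m$. If $F(m_0)$ is marked, let $d$ be the modulus of a live class containing it; then $F(m)$ is marked for all $m\equiv m_0$. If $F(m_0)$ is unmarked, take a witness $w$ for $(F(m_0),G)$ and put $d=\pi(p,w)$. By~(\ref{e:pi}), $w$ is also a witness for $(F(m),G)$ whenever $m\equiv m_0$ and $F(m)$ is unmarked.

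Now let $G(m)=q\hi{m+\delta'}$. Suppose that $F(m_0)$ and $G(m_0)$ are both unmarked. Take a witness $w$ and put $d=\pi(p,w)\pi(q,w)$. Then $\bar p(m+\delta)\not\sim\bar q(m+\delta')$ for all $m\equiv m_0$. This excludes $F(m)\sim G(m)$: directly if both are unmarked, and by Lemma~\ref{l:deep}(2) otherwise.

In the remaining case we may assume, by symmetry, that $F(m_0)$ is marked. Restrict $m$ so that $F(m)$ stays in the same live class. Then $m+\delta>L$, and $F(m)\sim G(m)$ forces $(m+\delta,m+\delta')$ onto a line. If $|\delta-\delta'|>\lambda$, that line has $\alpha\neq\beta$ and determines $m$, so there are few such $m$. If $|\delta-\delta'|\leq\lambda$, then $m+\delta'\geq t_0$, so $F(m)\sim p(m+\delta)$ and $G(m)\sim q(m+\delta')$. All these pairs lie on one line, beyond the threshold from Proposition~\ref{p:line}. Hence they are inequivalent throughout a residue class of $m_0$ with small modulus. Let $d$ be the product of the two moduli used.
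\end{proof}

\subsection{Calls and local tests}\label{s:calls}

We turn to the dpda. A control state $r$ is an \emph{exit} of a head $H$ if $H\cdot w=r$ for some $w$. For every exit we fix one such word $u(H,r)$, as follows.

Consider a rule $H\xrightarrow{a}r_0Y_1\cdots Y_t$ and states $r_1,\dots,r_i$, with $0\leq i\leq t$, such that $r_j$ is an exit of $r_{j-1}Y_j$ for $1\le j\le i$. These data define the word
\begin{equation}\label{e:word}
x=a\;u(r_0Y_1,r_1)\cdots u(r_{i-1}Y_i,r_i).
\end{equation}
If $i<t$, we call $x$ a \emph{link} from $H$ to the head $r_iY_{i+1}$. If $i=t$, we call it a \emph{route} from $H$ to $r_t$.

The usual saturation procedure finds all exits in polynomial time. Whenever the words chosen so far yield a route from $H$ to a new exit $r$, we take that route as $u(H,r)$. Each $u(H,r)$ is thus defined from at most two earlier words. There are few links and routes. They have exponential length, and we store only their definitions. For a link $x$ from $H$ to $H'$, there is a stack word $\eta$ with
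\begin{equation}\label{e:link}
H\cdot xw=(H'\eta)\cdot w\qquad\text{for all }w.
\end{equation}

\begin{definition}
A \emph{call} is a pair $(H,C)$ of a head and a state of $\T$. Its \emph{children} are the calls $(H',C\cdot x)$, where $x$ is a link from $H$ to $H'$ enabled by $C$. A call is \emph{reachable} if it is obtained from $(H_0,p_0(0))$ by repeatedly passing to a child. The call $(H,C)$ \emph{passes the tests} if:
\begin{enumerate}
\item[(T1)] when $H$ has no $\varepsilon$-rule, $H$ and $C$ enable the same letters;
\item[(T2)] $C$ enables all links and routes from $H$;
\item[(T3)] $C\cdot x\sim C\cdot u(H,r)$ for every exit $r$ and every route $x$ from $H$ to $r$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:local}
If all reachable calls pass the tests, then $H_0\sim p_0(0)$.
\end{lemma}

\begin{proof}
Let $(H,C)$ be reachable and let $H$ enable $w$. We claim that $C$ enables $w$, and that:
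\begin{itemize}
\item if $H\cdot w$ has a nonempty stack, it enables the same letters as $C\cdot w$;
\item if $H\cdot w=r$, then $C\cdot w\sim C\cdot u(H,r)$.
\end{itemize}
Since $H_0$ never empties its stack, the claim implies the lemma.

We use induction on the number of moves from $H$ to $H\cdot w$. For zero moves the claim is (T1). Otherwise let the first move use the rule $H\xrightarrow{a}r_0Y_1\cdots Y_t$. Split the computation where the symbols $Y_j$ are removed. This gives $w=aw_1\cdots w_iw'$ with $(r_{j-1}Y_j)\cdot w_j=r_j$ for $1\le j\leq i$. Either $i=t$ and $w'=\varepsilon$, or $i<t$ and $(r_iY_{i+1})\cdot w'$ has a nonempty stack. All these subcomputations have fewer moves.

Let $x_j$ be the word~(\ref{e:word}) for $r_1,\dots,r_j$; it is enabled by $C$, by (T2). The induction hypothesis for the child $(r_{j-1}Y_j,C\cdot x_{j-1})$ gives $C\cdot x_{j-1}w_j\sim C\cdot x_j$. Applying this for $j=1,\dots,i$ shows that $C\cdot aw_1\cdots w_i$ exists and is equivalent to $C\cdot x_i$. If $i=t$, we finish by (T3). If $i<t$, we apply the induction hypothesis to the child $(r_iY_{i+1},C\cdot x_i)$ and the word $w'$.
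\end{proof}

\subsection{Falling calls are few}\label{s:falling}

A word \emph{falls} from $p\hi m$ if its run passes only through high states until its last step, which is a fall. Since marks are inherited backwards, all these high states are then marked. So $m>L$, and the word labels a positive path of $\B$ from $p(m)$ to a live configuration $q(L)$.

\begin{definition}
A call $(H,p\hi m)$ is \emph{falling} if some word enabled by $H$ falls from $p\hi m$, and \emph{free} otherwise. A call is \emph{critical} if it is falling or its state is low. A call $(H,C)$ is \emph{$N$-good} if $H\eta\sim_N C$ for some stack word $\eta$.
\end{definition}

\begin{lemma}\label{l:falltest}
One can decide in polynomial time whether $(H,p\hi m)$ is falling. If it is, $H$ enables a word of length at most $(m+1)2^s$ that falls from $p\hi m$, where $s$ is small.
\end{lemma}

\begin{proof}
Fix a live class $(q,b,d)$. Consider the sequences of positive non-reset rules from $p$ to $q$ whose label is enabled by $H$ and whose total effect is congruent to $b-m$ modulo $d$. The call is falling iff, for some live class, such a sequence has effect at most $L-m$. Necessity is clear. For sufficiency, all pairs of state and counter value along the sequence are marked. Hence $m>L$, and the first prefix that reaches $L$ falls.

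These sequences form a context-free language. A product construction gives a grammar for it with a small number $g$ of nonterminals and with right-hand sides of length at most $2$. Remove useless nonterminals, and give each terminal its effect as weight. Let $h_i(Y)$ be the least weight of a derivation tree from $Y$ with at most $i$ nonterminals on each branch. We compute $h_g$ and $h_{g+1}$ by dynamic programming.

If $h_g=h_{g+1}$, the iteration has stabilized, and the least weight is attained by a word of length $2^{O(g)}$. Otherwise take $Y$ with $h_{g+1}(Y)<h_g(Y)$, and a smallest tree attaining $h_{g+1}(Y)$. It repeats a nonterminal on some branch. The part between the two occurrences has negative weight, since otherwise we could remove it. This part has size $2^{O(g)}$, and it occurs in a tree of size $2^{O(g)}$ from the start symbol. Repeating it $|m|+2^{O(g)}$ times brings the weight below $L-m$.
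\end{proof}

The next lemma is the central step.

\begin{lemma}\label{l:few}
There is a small $K_0$ with the following property. Let $M\in\N$ and $N\geq(M+1)2^{K_0}$. For each $H$ and $p$, there are at most $K_0$ values $m\leq M$ such that $(H,p\hi m)$ is falling and $N$-good.
\end{lemma}

\begin{proof}
We colour these values with few colours, so that values of the same colour are close to each other. Put $\ell=e(k+2L)+1$.

Let $m$ be such a value, and choose $\eta_m$ with $H\eta_m\sim_N p(m)$. Let $w$ be a falling word from Lemma~\ref{l:falltest}, so that $p(m)\cdot w=q(L)$ is live. Let $va$, with $a\in\Sigma$, be a shortest witness for $(q(L),\bar q(L))$. Both configurations enable $v$, and $|va|\leq\ell$ by Lemma~\ref{l:short}. Put $x=wv$ and $d=\pi(q,va)$. For a suitable small $K_0$, we have $|xa|\leq N/2$ for all values $m$ under consideration.

Since $H$ enables $w$ and $H\eta_m$ enables $x$, there are two possibilities.
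\begin{enumerate}
\item[(i)] $H\cdot x$ exists and has a nonempty stack. We give $m$ the colour $(d,m\bmod d,\bot)$.
\item[(ii)] $H\cdot y=r$ for some prefix $y$ of $x$ that extends $w$. Then $C=p(m)\cdot y$, computed in $\B$, has counter at most $L+\ell$. We give $m$ the colour $(d,m\bmod d,r,C)$.
\end{enumerate}
There are few colours.

Suppose that $m'\geq m+\ell$ has the same colour as $m$. Shifting the positive path gives $p(m')\cdot w=q(L+m'-m)$. On words of length at most $\ell$, this configuration agrees with $\bar q(L+m'-m)$. By~(\ref{e:pi}), the latter enables the same prefixes of $va$ as $\bar q(L)$. Consequently,
\begin{equation}\label{e:differ}
xa\text{ is a witness for }(p(m),p(m')).
\end{equation}

In case~(i), whether $H\eta$ enables $xa$ does not depend on $\eta$. Comparing $\eta_m$ with $\eta_{m'}$ contradicts~(\ref{e:differ}).

In case~(ii), write $xa=yz$. Since $m'$ has the same colour, there is a word $y'$ of length at most $N/2$ with $H\cdot y'=r$ and $p(m')\cdot y'=C$. We have $H\cdot y=H\cdot y'=r$, so $H\eta_{m'}$ enables $yz$ iff it enables $y'z$. Both words have length at most $N$. Therefore
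\[
p(m')\text{ enables }yz
\iff p(m')\text{ enables }y'z
\iff C\text{ enables }z
\iff p(m)\text{ enables }yz,
\]
again contradicting~(\ref{e:differ}).

Thus each colour is used at most $\ell$ times. We take $K_0$ to be also at least $\ell$ times the number of colours.
\end{proof}

\subsection{Free calls are uniform}\label{s:free}

\begin{lemma}\label{l:free}
Fix $H$, $p$ and a word $w$ enabled by $H$. Let $m$ range over the values for which $(H,p\hi m)$ is a free call. One of the following holds.
\begin{description}
\item[\emph{Shift case.}] There are $q$ and $\delta$ such that $p\hi m\cdot w=q\hi{m+\delta}$ for all $m$. If $w$ is a link to $H'$, the children $(H',q\hi{m+\delta})$ are free.
\item[\emph{Residue case.}] The state $p\hi m\cdot w$, and whether it exists, depend only on $m\bmod\pi(p,w)$.
\end{description}
For $w=u(H,r)$, the case and its data ($q,\delta$ or $\pi(p,w)$) are computable in polynomial time.
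\end{lemma}

\begin{proof}
No prefix of $w$ falls. So the run follows the positive rules through high states until $w$ ends, a rule is missing, or a reset occurs. Which of these happens does not depend on $m$. A missing rule or a reset gives the residue case. Otherwise we have the shift case. There, a falling word $w'$ for a child would make $ww'$ a falling word for its parent, by~(\ref{e:link}).

The outcome of following the positive rules along a concatenation is determined by the outcomes for its factors. We can therefore tabulate it for all $p$ and all $u(H,r)$, in the order in which these words were defined.
\end{proof}

\begin{lemma}\label{l:sample}
There are small $D\geq k$ and $K\geq1$ with the following property. If a free call $(H,p\hi{m_0})$ fails the tests, then for some $d\leq D$, fewer than $K$ of the free calls $(H,p\hi m)$ with $m\equiv m_0\pmod d$ pass them.
\end{lemma}

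\begin{proof}
Test (T1) does not depend on $m$. A failure of (T2) on a word $x$ persists modulo $\pi(p,x)$, by Lemma~\ref{l:free}. Suppose that (T2) holds and (T3) fails for a route $x$ to $r$. Restrict $m$ to the class of $m_0$ modulo $\pi(p,x)\,\pi(p,u(H,r))$. By Lemma~\ref{l:free}, each of the two states compared is now fixed or of the form $q\hi{m+\delta}$. Apply Lemma~\ref{l:robust} and multiply the moduli.
\end{proof}

\subsection{The algorithm}\label{s:alg}

Let $\kappa$ be the number of heads multiplied by $k(L+1+K_0)$. The algorithm counts the distinct critical calls that it meets, in either of the two procedures below. It \emph{rejects as soon as their number exceeds $\kappa$}.

\medskip\noindent
{\bf Evaluation.}
The procedure $\eval(H,C,r)$ computes $C\cdot u(H,r)$. If the call is free and we are in the shift case of Lemma~\ref{l:free}, it returns the answer at once. Otherwise it forms a \emph{key}:
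\begin{itemize}
\item $(H,C,r)$, if the call is critical;
\item $(H,p,r,m\bmod\pi(p,u(H,r)))$, if the call is free and $C=p\hi m$.
\end{itemize}
The key determines the answer. If an answer is stored under this key, it is returned. If not, the procedure expands $u(H,r)$ according to~(\ref{e:word}), applies $a$, invokes itself on the at most two remaining factors, and stores the result. The algorithm rejects if a required step does not exist.

The recursion is acyclic, since each $u(H,r)$ is defined from earlier words. The recursive invocations are made on children of $(H,C)$. In the same way we compute $C\cdot x$ for any link or route $x$.

\medskip\noindent
{\bf Exploration.}
For $1\le d\leq D$, the \emph{$d$-bucket} of a free call $(H,p\hi m)$ consists of all free calls $(H,p\hi{m'})$ with $m'\equiv m\pmod d$. We maintain a set $S$ of calls, initially $\{(H_0,p_0(0))\}$. A bucket is \emph{full} if it contains at least $K$ members of $S$. Each member of $S$ is processed once:
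\begin{enumerate}
\item Evaluate its links and routes, and perform the tests, using Corollary~\ref{c:decide} for (T3). Reject if a test fails.
\item Consider its children in turn. Add a child to $S$ if it is critical, or if it is free and at least one of its $D$ buckets is not full.
\end{enumerate}
The algorithm accepts when all members of $S$ have been processed.

\begin{proof}[Proof of Theorem~\ref{t:main}]
\emph{Running time.}
There are few buckets, and each free call added to $S$ enlarges a bucket that was not full. At most $\kappa+1$ critical calls are met. So $S$ stays small and few keys occur. Each key is expanded at most once, so there are few invocations of $\eval$.

Every call met, except the first, is a child of a call met earlier. It is therefore reached by a short chain of links. Hence there is an exponential $Z$ that bounds the total length of each such chain and the length of every link and route. All counters computed have absolute value at most $2Z$, and so have few bits. By Lemmas~\ref{l:falltest} and~\ref{l:free} and Corollary~\ref{c:decide}, the running time is polynomial.

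\medskip\noindent
\emph{Acceptance.}
Suppose that the algorithm accepts. Say that a call is \emph{covered} if it belongs to the final set $S$, or is free and has all its buckets full. The initial call is covered. So is every child of a member of $S$, by step~2.

We claim that every child of a covered call is covered. Let $(H,p\hi m)\notin S$ be covered, and consider its child along a link $x$. In the residue case of Lemma~\ref{l:free}, the $\pi(p,x)$-bucket of the parent contains a member of $S$. That member has the same child, so the child is covered.

In the shift case the child is free. Fix $d\leq D$. The parent's $d$-bucket contains $K$ members of $S$. Their children along $x$ are distinct, are covered, and lie in the $d$-bucket of our child. If they all belong to $S$, this bucket is full. If one of them does not, the bucket is full because that call is covered. As $d$ was arbitrary, the claim follows.

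Thus every reachable call is covered. The members of $S$ pass the tests. A covered call outside $S$ has, in each of its buckets, $K$ calls that pass the tests, so it passes them too, by Lemma~\ref{l:sample}. Lemma~\ref{l:local} gives $H_0\sim p_0(0)$.

\medskip\noindent
\emph{Rejection.}
Put
\[
N=2Z+(Z+1)2^{K_0}+e(k+4Z)+1,
\]
which is exponential. We assume $H_0\sim_N p_0(0)$ and show that the algorithm does not reject.

Every call $(H,C)$ met is reached by a word of length at most $Z$. By~(\ref{e:link}), we have $H\eta\sim_{N-Z}C$ for some $\eta$, and the counter of $C$ has absolute value at most $Z$. Lemma~\ref{l:few}, with $M=Z$, bounds the falling calls met by $K_0$ for each head and control state. Including the low states, at most $\kappa$ critical calls are met.

Links and routes from $H$ are enabled by $H\eta$ and have length at most $Z$. So (T1) and (T2) hold, and no evaluation encounters a missing step. For a route $x$ to $r$ we have $(H\eta)\cdot x=(H\eta)\cdot u(H,r)$, and hence
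\[
C\cdot x\sim_{N-2Z}C\cdot u(H,r).
\]
The values of these two states are barred or have counters at most $2Z$. Since $N-2Z>e(k+4Z)$, Lemma~\ref{l:short} shows that they are equivalent. So (T3) holds as well.

Rejection therefore implies $\lev(H_0,p_0(0))<N$.
\end{proof}

\section{Additional remarks}

The bound on witnesses does not require the doca to be given. Suppose that two dpda $\A_1,\A_2$ are inequivalent and that $\A_1$ is equivalent to some doca with $k$ control states. By Theorem~\ref{t:main}, they have a witness of length $2^{s}$, where $s$ is polynomial in $k$ and the size of $\A_2$, whatever the size of $\A_1$.

Lemma~\ref{l:local} holds with any deterministic system in place of $\T$. The single counter is used to bound the falling calls, to sample the free calls, and to decide the tests (T3). For a second unrestricted dpda, those tests are again instances of dpda equivalence, and we do not know how to bound the resulting recursion.

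\section*{Appendix (classical language equivalence)}

Consider a dpda and a doca that accept by final states and have arbitrary deterministic $\varepsilon$-moves. We transform each of them, in polynomial time, so that it enables exactly the words in $\Sigma^*\cup R\,\$$. Here $R$ is its language and $\$$ is a new letter.

For the dpda this is the construction used for complementation~\cite{HU79}. Split long pushes by $\varepsilon$-moves and add a bottom symbol. Compute by saturation the heads that start an infinite $\varepsilon$-computation without removing their stack symbol, and whether that computation visits a final state. Send these heads, and all missing transitions, to a sink that reads all of $\Sigma^*$. One bit in the control state records whether a final state has been visited since the last letter, including visits in a suppressed infinite computation. A head without an $\varepsilon$-rule enables $\$$ exactly when this bit is set, and $\$$ leads to a state without moves.

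For the doca, the Appendix of~\cite{BGJ13} gives a polynomial translation into reset form with stable final states. We complete it with a sink and let its final states read $\$$ into a state without moves.

The original automata accept the same language iff the new ones are equivalent. The witnesses for the new ones are exactly the words $w\$$ with $w$ in the symmetric difference of the two languages. So Theorems~\ref{t:main} and~\ref{t:complete} also hold for classical language equivalence.

\begin{thebibliography}{99}

\bibitem{BGJ13}
S.~B\"ohm, S.~G\"oller, and P.~Jan\v{c}ar.
Equivalence of deterministic one-counter automata is NL-complete.
In \emph{Proc.\ STOC}, 2013. Statement numbers refer to arXiv:1301.2181.

\bibitem{Chr86}
M.~Chrobak.
Finite automata and unary languages.
\emph{Theor.\ Comput.\ Sci.}, 47:149--158, 1986.

\bibitem{HJM96}
Y.~Hirshfeld, M.~Jerrum, and F.~Moller.
A polynomial algorithm for deciding bisimilarity of normed context-free processes.
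\emph{Theor.\ Comput.\ Sci.}, 158:143--159, 1996.

\bibitem{HU79}
J.~E. Hopcroft and J.~D. Ullman.
\emph{Introduction to Automata Theory, Languages, and Computation}.
Addison-Wesley, 1979.

\bibitem{Jan14}
P.~Jan\v{c}ar.
Equivalences of pushdown systems are hard.
In \emph{Proc.\ FoSSaCS}, 2014.

\bibitem{JL76}
N.~D. Jones and W.~T. Laaser.
Complete problems for deterministic polynomial time.
\emph{Theor.\ Comput.\ Sci.}, 3:105--117, 1976.

\bibitem{KH66}
A.~J. Korenjak and J.~E. Hopcroft.
Simple deterministic languages.
In \emph{Proc.\ 7th Symposium on Switching and Automata Theory}, 1966.

\bibitem{KM10}
A.~Ku\v{c}era and R.~Mayr.
On the complexity of checking semantic equivalences between pushdown processes and finite-state processes.
\emph{Inf.\ Comput.}, 208:772--796, 2010.

\bibitem{MPSS24}
P.~Mathew, V.~Penelle, P.~Saivasan, and A.~V. Sreejith.
Equivalence of deterministic weighted real-time one-counter automata.
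arXiv:2411.03066, 2024.

\bibitem{OIH81}
M.~Oyamaguchi, Y.~Inagaki, and N.~Honda.
The equivalence problem for two dpda's, one of which is a finite-turn or one-counter machine.
\emph{J.\ Comput.\ Syst.\ Sci.}, 23:366--382, 1981.

\bibitem{Sen01}
G.~S\'enizergues.
$L(A)=L(B)$? Decidability results from complete formal systems.
\emph{Theor.\ Comput.\ Sci.}, 251:1--166, 2001.

\bibitem{Sti02}
C.~Stirling.
Deciding DPDA equivalence is primitive recursive.
In \emph{Proc.\ ICALP}, 2002.

\bibitem{To09}
A.~W. To.
Unary finite automata vs.\ arithmetic progressions.
\emph{Inf.\ Process.\ Lett.}, 109:1010--1014, 2009.

\bibitem{Val73}
L.~G. Valiant.
\emph{Decision Procedures for Families of Deterministic Pushdown Automata}.
PhD thesis, University of Warwick, 1973.

\bibitem{VP75}
L.~G. Valiant and M.~S. Paterson.
Deterministic one-counter automata.
\emph{J.\ Comput.\ Syst.\ Sci.}, 10:340--350, 1975.

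\end{thebibliography}

\end{document}
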